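# Dithered Zeroth-Order Dynamics for Rigid Formations: Almost Global Stabilization from Range Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every rigid formation, in any dimension and over any strongly connected sensing graph, can be stabilized from almost every initial condition by a decentralized feedback law. The law is smooth, bounded, memoryless, and periodic in time. Each agent measures only distances to its neighbors, exchanges no messages, and moves in its own unknown coordinate frame. Rigidity is necessary as well as sufficient. Global rigidity is not needed: shapes that have the correct measured distances but differ from the target attract only a null set. We also enforce hard constraints, including collision avoidance between agents that do not sense each other. Finally, we treat families of targets for which each agent is told only its own desired distances, with exponential convergence on undirected graphs when relative positions are measured. The proofs use periodic dithers to reproduce a centralized target system that expands volume away from the desired formation.

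## I. INTRODUCTION

A basic task in multi-agent control is to bring a team into a prescribed shape by regulating some of its pairwise distances. Local solutions are well understood. Whether a general rigid formation can be stabilized from almost every initial condition is a long-standing question [1]–[3]. Two difficulties stand in the way. The first is *nonconvexity*: the natural error function has incorrect local minima, and several shapes may share the prescribed distances. The second is *limited information*: an agent cannot tell from its own measurements whether the team has the right shape. This paper answers the question affirmatively with time-periodic feedback.

### A. Literature Review

The gradient law of Krick, Broucke, and Francis [4] locally stabilizes infinitesimally rigid formations using relative positions. Its potential can have incorrect local minima even on a complete graph [5]. Almost global results are known for special graphs, notably triangles [6] and planar triangulated Laman graphs [3]. A general planar result based on time-varying perturbations was announced in [7], but was shown in [8] to be flawed. For a directed graph with four agents, Belabbas [2] found an obstruction to robust almost global stabilization by time-invariant laws when agents know only their own target distances.

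Other global designs use more information. Complex Laplacians [9] require relative positions and a common handedness in the plane. Affine formation control [10] requires relative positions and a $(d+1)$-rooted graph in dimension $d$, a condition that rigidity does not imply. With range measurements alone, agents can estimate relative positions from stored data [11], [12]. The closest work to ours is that of Suttner and Sun [13], whose memoryless, dithered, range-only law *locally* stabilizes infinitesimally rigid formations on undirected graphs. To our knowledge, no earlier result gives almost global stabilization of all rigid formations, even with relative positions.

Our starting point is the design principle of Chen, Poveda, and Li [14] for model-free constrained optimization. They select a target system that converges and leaves a feasible set invariant, but that cannot be implemented from the available measurements. Periodic dithers then reproduce it from function values, and a shrunken feasible set absorbs the oscillations. We apply this principle to a centralized target system. Since our feasible sets are nonconvex, an inward-pointing vector field takes the place of their projection map.

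Several other ideas are borrowed. Lie-bracket extremum seeking was developed in [15], [16]. Brackets between different agents were used in [17] to overcome a communication graph in distributed optimization. We realize brackets through nilpotent approximation, as in [18], and our volume argument is a variant of Rantzer's density criterion [19].

### B. Contributions and Organization

(a) *All Rigid Formations:* On a strongly connected graph, a shape can be almost globally stabilized by memoryless range-only feedback if and only if it is rigid (Theorem 1). The main ingredient shows that local fields that vanish at the desired distances generate every polynomial centralized field, up to a factor that vanishes only at those distances (Lemma 1).

(b) *Hard Constraints:* From any compact set of safe initial conditions, the team can be kept in a connected safe set at all times (Theorem 2).

(c) *Locally Known Targets:* One law serves any compact family of regular distance assignments, with each agent told only its own distances (Theorem 3).

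Sections II and III give the preliminaries and the problem. Sections IV and V state the results, Section VI proves them, and Section VII concludes. Two lemmas are proved in the Appendix.

## II. NOTATION AND PRELIMINARIES

### A. Notation

We write $[N]=\{1,\dots,N\}$ and use $\|\cdot\|$ for the Euclidean norm. Vector fields act on functions as derivations, and $[X,Y]=XY-YX$. The flow of $X$ is $\varphi^X_t$. A *Lie polynomial* is a linear combination of iterated brackets, of length at least one, with constant real coefficients. "Null" and "almost every" refer to Lebesgue measure. The positive constants $c,C$ may change from line to line.

### B. Preliminaries on Dithering

Following $X,Y,-X,-Y$ for time $\sqrt\varepsilon$ each approximates $\varphi^{[X,Y]}_\varepsilon$. Brackets can therefore supply derivatives that are not measured. For example, for a function $r$ and a constant field $\partial$,

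$$[\psi(r)\cos r\,\partial,\ \psi(r)\sin r\,\partial]=\psi(r)^2\,\partial(r)\,\partial. \tag{1}$$

With $\psi=1$, this is the bounded extremum seeking scheme of [16]. We also use three standard facts.

**(F1)** In the free nilpotent Lie group of a given step with generators $\xi_1,\dots,\xi_n$, every compact set is covered by products $\exp(t_1\xi_{j_1})\cdots\exp(t_L\xi_{j_L})$ with a fixed index sequence and bounded $t_l$. Chow's theorem [20] gives this for a neighborhood of the identity, whose powers exhaust the group.

**(F2)** On a connected open subset of $\mathbb R^D$, every smooth compactly supported function with zero integral is the divergence of a smooth compactly supported field [21].

**(F3)** If a polynomial $W\ge0$ has a compact zero set, then $\|\nabla W\|\ge cW^\theta$ near that set for some $\theta\in(0,1)$ [22].

## III. PROBLEM FORMULATION

Consider $N\ge3$ agents with positions $p_i\in\mathbb R^d$ and dynamics

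$$\dot p_i=R_iu_i,\qquad i\in[N], \tag{2}$$

where the frames $R_i\in O(d)$ are constant and unknown. Let $r_{ia}$ be column $a$ of $R_i$. The field $\partial_{ia}:=r_{ia}^\top\nabla_{p_i}$ moves agent $i$ along its own $a$-th axis.

*Information Availability:* A directed graph $([N],\mathcal E)$ without loops specifies the sensing. For each arc $(i,j)\in\mathcal E$, agent $i$ measures
$$y_{ij}=\tfrac12\|p_i-p_j\|^2$$
and knows a desired value $\lambda_{ij}$. In a *range-only law*, $u_i$ is a smooth function of time and of these quantities alone. The clocks agree, except in Section V-B. An undirected graph has both arcs on each edge.

**Assumption 1.** The sensing graph is strongly connected. □

This assumption holds throughout. For undirected graphs it is ordinary connectivity. Define

$$e_{ij}=y_{ij}-\lambda_{ij},\qquad V=\sum_{(i,j)\in\mathcal E}e_{ij}^2,\qquad \mathcal Z_\lambda=\{p:V=0\}.$$

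For a configuration $q$, let $\mathcal T_q$ be the set of its images under isometries of $\mathbb R^d$. With $\lambda=y(q)$, we call $q$ *rigid* if $\mathcal Z_\lambda$ and $\mathcal T_q$ coincide near $q$, and *globally rigid* if they are equal.

**Definition 1.** A law *almost globally stabilizes* a closed set $\mathcal T$ if, for all frames and each initial time:

1. Solutions are complete and $\mathcal T$ is Lyapunov stable.
2. The initial conditions whose solutions converge to a point of $\mathcal T$ form an open set that contains $\mathcal T$ and has null complement. □

All target and safe sets below are invariant under isometries. In constructing laws we may therefore use the frame of agent 1 as the world frame, so that $R_1=I$.

## IV. STABILIZATION OF A PRESCRIBED SHAPE

### A. Dithered Range-Only Dynamics

We use *dithered range-only* (DRO) laws, whose closed loop is

$$\dot p=\sum_{l=1}^L\mu_l(t)X_l(p),\qquad X_l=\phi_l(y_{i_lj_l},\lambda_{i_lj_l})\,\partial_{i_la_l}. \tag{3}$$

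Here $(i_l,j_l)\in\mathcal E$ and $\phi_l$ is smooth. The dither $\mu_l$ is smooth, has period 1, and is supported modulo 1 in $((l-1)/L,l/L)$. Thus one agent moves at a time, along one of its own axes, in response to one range. Neither $\phi_l$ nor $\mu_l$ depends on the frames. We write $\Psi$ for the period map $p(0)\mapsto p(1)$.

The basic local fields are

$$e_{ij}^n\,\partial_{ia}\quad(n\ge2),\qquad \lambda_{ij}e_{ij}^2\,\partial_{ia},\qquad (i,j)\in\mathcal E,\ a\in[d]. \tag{4}$$

**Lemma 1.** Let $Y$ be any vector field whose components are polynomials in $\lambda$ and the differences $p_k-p_l$. There are an integer $m\ge1$ and a Lie polynomial in the fields (4) that equals

$$\sigma Y,\qquad \sigma:=\sum_{(i,j)\in\mathcal E}e_{ij}^{2m},$$

for all $\lambda$ and all frames with $R_1=I$. □

Let $\lambda$ range over a compact set $\Lambda$, and put $\eta=\min\{1,\max_{\mathcal E}|e_{ij}|\}$. A field $X=\phi(y_{ij},\lambda_{ij})\partial_{ia}$ is *admissible* if each of its $p$-derivatives is bounded and
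$$\|X\|\le C\eta^2,\qquad \|DX\|\le C\eta .$$
These bounds, and all bounds below, are uniform over $\Lambda$ and the frames.

**Lemma 2.** Let $F$ be a Lie polynomial in admissible fields, and let $K\ge1$. For every sufficiently small $\varepsilon>0$, there is a DRO law built from these fields such that, at every point,

$$\|\Psi-\varphi_\varepsilon^F\|+\|D\Psi-D\varphi_\varepsilon^F\|\le C\varepsilon^2\eta^K. \tag{5}$$

The constant $C$ is independent of $\varepsilon$, and the inputs tend uniformly to zero as $\varepsilon\to0$. □

Both lemmas are proved in the Appendix.

**Remark 1.** The field $Y$ may depend on the whole configuration. Intuitively, an agent with a nonzero error disturbs the measurements of others, who respond in turn. The order of the pulses determines the net effect of these responses. Outside $\mathcal Z_\lambda$, the factor $\sigma$ changes only the speed along the orbits of $Y$. □

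### B. Stability of the DRO Dynamics

**Theorem 1.** Let $q$ be any configuration and $\lambda=y(q)$. A range-only law that almost globally stabilizes $\mathcal T_q$ exists if and only if $q$ is rigid. In that case it can be chosen as a DRO law that vanishes on $\mathcal Z_\lambda$ and satisfies any prescribed positive bound on the inputs. □

The proof is in Section VI-C. Two natural strengthenings are impossible.

**Proposition 1.** Suppose that $q$ affinely spans $\mathbb R^d$. No periodic range-only law that almost globally stabilizes $\mathcal T_q$ attracts every initial condition to $\mathcal T_q$, and none makes $\mathcal T_q$ locally exponentially stable. □

### C. Safety

**Theorem 2.** Let $q$ be rigid. Let $\mathcal S\ni q$ be an open connected set of configurations that is invariant under isometries, and let $\mathcal S_0\subset\mathcal S$ be compact. There is a DRO law that, for all frames, makes $\mathcal T_q$ asymptotically stable and has the following properties.

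- *(Safety):* Every solution starting in $\mathcal S_0$ stays in $\mathcal S$.
- *(Convergence):* For almost every initial condition in $\mathcal S_0$, the solution converges to a point of $\mathcal T_q$. □

**Remark 2.** For $d\ge2$, one may take $\mathcal S=\{p:\|p_i-p_j\|>s\text{ for all }i\ne j\}$, provided it contains $q$. This set is connected, since any two of its points can be dilated and then joined by a dilated collision-free path. The constraint includes pairs of agents that do not sense each other. □

## V. STABILIZATION WITH LOCALLY KNOWN TARGETS

### A. Families of Distance Assignments

The law of Theorem 1 is designed for one shape. We now fix the law first, and afterwards give each agent only its own desired distances.

Let $\mathcal M$ be the image of the map $p\mapsto y(p)$, and let $k$ be the maximal rank of $Dy$. Call $\lambda\in\mathcal M$ *regular* if $\mathcal M$ is a smooth $k$-dimensional submanifold near $\lambda$ and $Dy$ has rank $k$ on all of $\mathcal Z_\lambda$. By semialgebraic stratification and Sard's theorem [23], the remaining assignments lie in a semialgebraic set of dimension less than $k$. Hence $y(q)$ is regular for almost every $q$.

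**Theorem 3.** Let $\Lambda$ be a compact set of regular assignments.

(a) A single DRO law almost globally stabilizes $\mathcal Z_\lambda$ for every $\lambda\in\Lambda$.

(b) Suppose that the graph is undirected and that agent $i$ also measures $R_i^\top(p_i-p_j)$ for each neighbor $j$. After one pulse of a gradient law is added to each period, the conclusion of (a) holds with exponential convergence. □

For globally rigid targets, $\mathcal Z_\lambda$ consists exactly of the configurations with the desired shape.

**Example 1.** The planar "two-cycles" graph of [2] has arcs $(1,2),(2,3),(3,1),(1,4),(4,3)$ and consists of two triangles with a common edge. Every assignment satisfying the strict triangle inequalities is regular, so Theorem 3(a) covers any compact set of these assignments. Folding one triangle across the common edge gives a second shape with the same measurements. Under the law of Theorem 1, the folded configurations are equilibria, but they attract only a null set. □

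### B. Unsynchronized Clocks

**Corollary 1.** If periodicity is dropped, the stabilization results of Theorems 1 and 3(a) hold when the agents' clocks have arbitrary unknown constant offsets. □

To see this, list the pulses of (3) in chronological order and move the $n$-th pulse to the clock interval $[n^2,n^2+1]$, preserving its integral. For any offsets, the pulses eventually occur in the intended order without overlap. From then on, each full cycle applies exactly the map $\Psi$. The preceding evolution is a diffeomorphism that fixes $\mathcal Z_\lambda$ pointwise and commutes with translations, so it preserves both properties in Definition 1.

## VI. ANALYSIS AND PROOFS

For each $i\ne1$, choose an arc $(i,\pi(i))$ that begins a shortest directed path to agent 1. Put $x_i=p_i-p_{\pi(i)}$ and $x=(x_2,\dots,x_N)$. Translation-invariant functions, sets, and dynamics descend to these coordinates. Conversely, we lift fields from $x$ to $p$ by setting $\dot p_1=0$. Compactness, gradients, and volumes refer to $x$ unless stated otherwise. In particular, $V$ has compact sublevel sets.

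The three theorems share one construction, based on two functions.

**(W)** $W(x,\lambda)\ge V$ is a polynomial with a nonempty zero set for each $\lambda\in\Lambda$. There are $w_0>0$ and $\theta\in(0,1)$ such that, on $\{W\le w_0\}$, we have $\|\nabla W\|\ge cW^\theta$, and $V=0$ implies $W=0$.

**(U)** $U(x)$ is smooth with compact sublevel sets, and $\rho_1\le\rho_2$. The set $\{U<\rho_1\}$ is connected and contains $\{W\le w_0\}$ for all $\lambda\in\Lambda$. Moreover, $\nabla U\ne0$ on $\{\rho_1\le U\le\rho_2\}$.

Set $w_1=w_0/2$, $\Omega=\{U\le\rho_1\}$, and $\mathcal K=\Omega\cap\{W\ge w_1\}$.

### A. The Target System

**Lemma 3.** Under (W) and (U), there is a polynomial field $Y(x,\lambda)$ such that, for all $\lambda\in\Lambda$:

- (T1) $\operatorname{div}Y>0$ on $\mathcal K$.
- (T2) $Y(U)<0$ on $\{\rho_1\le U\le\rho_2\}$.
- (T3) $Y(W)\le-\|\nabla W\|^2$ and $\|Y\|\le C\|\nabla W\|$ on $\{W\le w_1\}$. □

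**Proof.** The field $Y_0=\nabla\exp(-nU)$ satisfies (T2), and
$$\operatorname{div}Y_0=n\exp(-nU)\,(n\|\nabla U\|^2-\Delta U).$$
Fix $n$ so large that this is positive on $\{U=\rho_1\}$. The part of $\Omega$ where it is nonpositive is then a compact subset of $\{U<\rho_1\}$.

Let $B\subset\{U<\rho_1\}$ be a closed ball. Choose a smooth function $f$, compactly supported in $\{U<\rho_1\}$, with zero integral and with $f+\operatorname{div}Y_0>0$ on $\Omega\setminus B$. A large nonnegative bump minus a bump supported in $B$ will do. By (F2), adding a compactly supported field to $Y_0$ gives a field $Y_B$ that satisfies (T2) and has positive divergence on $\Omega\setminus B$.

For each $\lambda$, choose $B\subset\{W<w_1\}$. The same ball works for nearby $\lambda$. Since (T1) and (T2) are preserved by convex combinations, a smooth partition of unity in $\lambda$ gives a smooth field $Y_1(x,\lambda)$ satisfying both.

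Let $\beta$ be smooth, zero on $(-\infty,w_1/2]$, and one on $[w_1,\infty)$. Define
$$Y_2=WA-b\nabla W,\qquad A=\frac{\beta(W)}{W}Y_1,\qquad b=\kappa(w_0-W)_+^{n'},$$
with $\kappa>0$ and $n'\ge2$. On $\{W\ge w_1\}$,
$$\operatorname{div}Y_2=\operatorname{div}Y_1+\kappa(w_0-W)_+^{n'-1}\big(n'\|\nabla W\|^2-(w_0-W)\Delta W\big).$$
By (W), the last term is nonnegative there for large $n'$. Thus $Y_2$ satisfies (T1) for every $\kappa$. It also satisfies (T2), since $Y_2=Y_1$ where $W\ge w_0$.

On $\{W\le w_1\}$ we have $W\le C_0\|\nabla W\|$. Let $C_1=C_0(1+\max_{\Omega\times\Lambda}\|A\|)$, and choose $\kappa$ so that $b\ge C_1+2$ on this set. Approximate $A$ and $b$ in $C^1$ on $\{U\le\rho_2\}\times\Lambda$ by polynomials $\tilde A$ and $\tilde b$. For a close enough approximation, $Y=W\tilde A-\tilde b\nabla W$ retains (T1) and (T2). On $\{W\le w_1\}$ we have $\|W\tilde A\|\le C_1\|\nabla W\|$ and $\tilde b\ge C_1+1$, which gives (T3). ■

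Apply Lemma 1 to $Y$. Multiply each field (4) that occurs by $\chi(y_{ij})$, where $\chi$ is smooth, compactly supported, and equal to one near all values that the measurements take on $\{U\le\rho_2+1\}$. The modified fields are admissible. The same Lie polynomial, evaluated on them, is a bounded field $F_0$ with

$$F_0=\sigma Y\quad\text{on }\{U\le\rho_2+1\}. \tag{6}$$

### B. The Period Map

**Lemma 4.** Let $F$ be a Lie polynomial in admissible fields that equals $\sigma Y$ on $\{U\le\rho_1+1\}$. Take the law of Lemma 2 with $K=4m$. For all sufficiently small $\varepsilon$:

(i) $\Psi(\Omega)\subset\Omega$.

(ii) The set $\{W=0\}$ is stable, and every solution that lies in $\{W\le w_1\}$ at an integer time converges to one of its points.

(iii) Almost every point of $\Omega$ has an iterate in $\{W<w_1\}$. □

**Proof.** The map $\Psi$ is a diffeomorphism that fixes $\mathcal Z_\lambda$ pointwise. Since $\eta^{4m}\le\sigma^2$, the error in (5) is $O(\varepsilon^2\sigma^2)$. Hence, on $\Omega$,

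$$\Psi(p)-p=\varepsilon\sigma Y+O\big(\varepsilon^2\sigma(\|Y\|+\sigma)\big). \tag{7}$$

**Step 1) Invariance.** By (T2), $Y(U)\le-c$ on a collar $\{\rho_1-\delta_0\le U\le\rho_1\}$. There (7) gives
$$U\circ\Psi\le U-\varepsilon\sigma(c-C\varepsilon)\le U.$$
From the rest of $\Omega$, a step of size $O(\varepsilon)$ cannot cross the collar. This proves (i).

**Step 2) Local convergence.** On $\{W\le w_1\}$ we have $\sigma\le CV\le CW\le C\|\nabla W\|$. Therefore (T3) and (7) yield

$$W\circ\Psi\le W-\tfrac12\varepsilon\sigma\|\nabla W\|^2,\qquad \|\Psi(p)-p\|\le C\varepsilon\sigma\|\nabla W\|. \tag{8}$$

In particular, this sublevel set is invariant. We now use Łojasiewicz's length argument. Along an orbit $p^n$, write $W_n=W(p^n)$. If $W_n=0$, the orbit is stationary. Otherwise,
$$\|p^{n+1}-p^n\|\le C\frac{W_n-W_{n+1}}{W_n^\theta}\le C\big(W_n^{1-\theta}-W_{n+1}^{1-\theta}\big).$$
Thus $p^n$ converges. By (8), its limit satisfies $\sigma\nabla W=0$, and so $W=0$ there by (W).

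The fields in (3) are globally Lipschitz and vanish on $\{W=0\}$. Over one period, the distance to any point of this set therefore grows by at most a fixed factor. Together with (8), this proves (ii).

**Step 3) Expansion of volume.** Write $\varphi_s=\varphi_s^F$. For $x\in\mathcal K\setminus\mathcal Z_\lambda$, Liouville's formula gives
$$\frac{\sigma(x)}{\sigma(\varphi_\varepsilon x)}\det D\varphi_\varepsilon(x)=\exp\int_0^\varepsilon(\sigma\operatorname{div}Y)(\varphi_sx)\,ds.$$
Along this flow, the derivative of $\log\sigma$ is $Y(\sigma)$, which is bounded. Hence $\sigma(\varphi_sx)=\sigma(x)(1+O(\varepsilon))$, and by (T1) the right-hand side is at least $1+c\varepsilon\sigma(x)$.

Replacing $\varphi_\varepsilon$ by $\Psi$ changes the denominator by a relative error $O(\varepsilon^2\sigma)$ and the determinant by a relative error $O(\varepsilon^2\sigma^2)$. After decreasing $c$,

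$$\frac{\sigma(x)}{\sigma(\Psi x)}\det D\Psi(x)\ge1+c\varepsilon\sigma(x),\qquad x\in\mathcal K\setminus\mathcal Z_\lambda. \tag{9}$$

**Step 4) The exceptional set.** Let $E$ consist of the points of $\mathcal K\setminus\mathcal Z_\lambda$ whose iterates all lie in $\mathcal K$. This set is measurable and bounded, and $\Psi(E)\subset E$. The weight $1/\sigma$ need not be integrable on $E$, so we use the cutoff
$$g_\delta(x)=\min\big\{1,\ (\operatorname{dist}(x,\mathcal Z_\lambda)/\delta-1)_+\big\}.$$
By a change of variables and (9),
$$\infty>\int_E\frac{g_\delta}{\sigma}\ \ge\int_{\Psi(E)}\frac{g_\delta}{\sigma}\ \ge\int_E\frac{g_\delta\circ\Psi}{\sigma}+c\varepsilon\int_Eg_\delta\circ\Psi .$$

For small $\varepsilon$, (7) gives $\|\Psi x-x\|\le C\varepsilon\sigma(x)\le\frac12\operatorname{dist}(x,\mathcal Z_\lambda)$. Thus $g_\delta-g_\delta\circ\Psi$ vanishes at distance at least $4\delta$ from $\mathcal Z_\lambda$, and elsewhere its absolute value is at most $C\varepsilon\sigma/\delta$. It follows that

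$$\int_Eg_\delta\circ\Psi\le\frac C\delta\operatorname{vol}\{x:\operatorname{dist}(x,\mathcal Z_\lambda)<4\delta\}\le C\delta^{N-2}. \tag{10}$$

The last inequality holds because $\mathcal Z_\lambda$ lies in the product of the $N-1$ spheres $\|x_i\|^2=2\lambda_{i\pi(i)}$.

As $\delta\to0$, the left-hand side of (10) tends to $\operatorname{vol}E$. Since $N\ge3$, the set $E$ is null. So is $\mathcal Z_\lambda$, and (iii) follows from (i). ■

### C. Proof of Theorem 1

**Step 1) Condition (W).** Let $q$ be rigid, take $\Lambda=\{y(q)\}$, and set

$$W=V+\sum_{i<j}\big(\|p_i-p_j\|^2-\|q_i-q_j\|^2\big)^2. \tag{11}$$

The zero set of $W$ is $\mathcal T_q$. By rigidity, a neighborhood of $\mathcal T_q$ contains no other point of $\mathcal Z_\lambda$. Together with (F3), this gives (W) for small $w_0$.

**Step 2) Confinement.** This step and the next use only (W). Let $h_i$ be the length of the chosen path from $i$ to agent 1, and define
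$$U=\sum_{i\ne1}\gamma_i\sqrt{1+\|x_i\|^2},\qquad\gamma_i=(4N)^{-h_i}.$$
This function is convex, has bounded gradient and Hessian, and has its only critical point at $0$.

Choose $\rho_1$ so that $\{U<\rho_1\}$ contains $0$ and all the sets $\{V\le w_0\}$, $\lambda\in\Lambda$. Choose $\bar r>1+\max_i\|x_i\|$ throughout $\{U\le\rho_1+1\}$. Finally, choose $\rho_2\ge\rho_1$ so that $U\ge\rho_2$ forces $\|x_i\|\ge\bar r+1$ for some $i$. Then (U) holds, and Section VI-A provides $F_0$.

Let $\psi$ be smooth, zero on $[0,\bar r]$, and one on $[\bar r+1,\infty)$. For $r=\|x_i\|$ and $\partial=\partial_{ia}$, the two fields bracketed in (1) are admissible. Summing (1) over $i$ and $a$ shows that
$$G=-\sum_{i\ne1}\psi(\|x_i\|)^2\,\frac{x_i^\top}{\|x_i\|}\nabla_{p_i}$$
is a Lie polynomial in admissible fields.

Moving agent $i$ changes only $x_i$ and those $x_k$ with $\pi(k)=i$. The weights of the latter sum to at most $\gamma_i/4$. Since $r/\sqrt{1+r^2}\ge1/2$ for $r\ge1$,
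$$G(U)\le-\tfrac14\sum_{i\ne1}\gamma_i\,\psi(\|x_i\|)^2.$$

Put $F=F_0+k_0G$. On $\{\rho_1\le U\le\rho_2\}$, the factor $\sigma$ is bounded away from zero, so (6) and (T2) give $F(U)\le-c$ for every $k_0\ge0$. On $\{U\ge\rho_2\}$, the same bound holds for large $k_0$, because $F_0(U)$ is bounded. Also, $F=\sigma Y$ on $\{U\le\rho_1+1\}$.

**Step 3) Sufficiency.** Apply Lemma 4 to $F$. By (5) and the boundedness of $F$ and $DF$,

$$U\circ\Psi\le U-c\varepsilon/2\quad\text{on }\{U\ge\rho_1\} \tag{12}$$

for small $\varepsilon$. Every orbit therefore enters $\Omega$.

The basin at time zero is the open set $\bigcup_{n\ge0}\Psi^{-n}\{W<w_1\}$. Its complement is null by Lemma 4(iii), since diffeomorphisms preserve null sets. The basins at other initial times are diffeomorphic images of this one. The input bound follows by decreasing $\varepsilon$.

**Step 4) Necessity.** If all $q_i$ coincide, then $q$ is rigid by connectivity. Otherwise, for each $i$ there is a $j$ with $q_j\ne q_i$. Stability makes $\mathcal T_q$ invariant, so the inputs at the desired distances satisfy
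$$(q_i-q_j)^\top(R_iu_i-R_ju_j)=0$$
for all times and all frames. Replacing $R_i$ by $-R_i$ and subtracting gives $(q_i-q_j)^\top R_iu_i=0$ for every $R_i$. Hence $u_i=0$, and every point of $\mathcal Z_\lambda$ is an equilibrium. The basin can contain a neighborhood of $q$ only if $q$ is rigid. ■

### D. Proof of Proposition 1

The set $\mathcal T_q$ has two components, which are mirror images of each other. By asymptotic stability and periodicity, their basins are open. They are also disjoint and nonempty, so they cannot cover the connected configuration space.

By Step 4 above, $\Psi$ fixes $\mathcal T_q$ pointwise. The measurements are even functions of $p$, so the closed-loop Jacobians at $q$ and $-q$ are negatives of each other. Liouville's formula gives
$$\det D\Psi(q)\,\det D\Psi(-q)=1.$$
At each of these points, $D\Psi$ is the identity on the tangent space of $\mathcal T_q$. Exponential stability would make its spectral radius on the quotient space less than one. Both determinants would then have modulus less than one, a contradiction. ■

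### E. Proof of Theorem 2

In the coordinates $x$, the isometric images of $\mathcal S_0\cup\{q\}$ form a compact subset of the connected open set $\mathcal S$. Enclose them in a bounded connected open set with smooth boundary and with closure in $\mathcal S$. Write it as $\{U<0\}$, where $U$ is a smooth defining function with compact sublevel sets. Its closure $\Omega$ plays the role of the shrunken feasible set in [14].

Take $W$ from (11), set $\rho_1=\rho_2=0$, and decrease $w_0$ until (W) and (U) hold. Apply Lemma 4 to $F_0$. By Lemma 2, the displacement within one period tends uniformly to zero with $\varepsilon$. For small $\varepsilon$, a solution starting in $\mathcal S_0$ is therefore in $\Omega$ at the next integer time, and by Lemma 4(i) at all later ones. Between these times it stays within a neighborhood of $\Omega$ contained in $\mathcal S$. Stability and convergence follow from Lemma 4(ii) and (iii). ■

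### F. Proof of Theorem 3

*Part (a).* We claim that (W) holds with $W=V$ and $\theta=1/2$. Note that $\nabla V=2Dy^\top e$. If the claim fails, there are $x^n$ and $\lambda^n\in\Lambda$ with
$$0\ne e^n:=y(x^n)-\lambda^n\to0,\qquad Dy(x^n)^\top e^n/\|e^n\|\to0.$$
Pass to a subsequence along which $x^n\to x$, $\lambda^n\to\lambda=y(x)$, and $e^n/\|e^n\|\to\xi$. Both $y(x^n)$ and $\lambda^n$ lie in $\mathcal M$, so the unit vector $\xi$ is tangent to $\mathcal M$ at $\lambda$. By regularity, $\xi$ is in the image of $Dy(x)$. This contradicts $Dy(x)^\top\xi=0$. Steps 2 and 3 of Section VI-C now prove (a).

*Part (b).* Fix the law from (a). Append one more time slot to each period, with input
$$u_i=-\mu_{L+1}(t)\sum_{j:(i,j)\in\mathcal E}\chi(y_{ij})\,e_{ij}\,R_i^\top(p_i-p_j),$$
where $\mu_{L+1}\ge0$ has integral $\gamma>0$ over a period. The corresponding field is bounded with bounded derivatives, and equals $-\frac14\nabla_pV$ on $\Omega$. The new period map $\Psi'$ differs from $\Psi$ by $O(\gamma)$ in $C^1$.

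Since $W=V$, the factor $\sigma$ is bounded away from zero on $\mathcal K$. Thus (9), (12), and the inclusion $\Psi(\Omega)\subset\{U<\rho_1\}$ hold with uniform margins. They persist for $\Psi'$, with smaller constants, when $\gamma$ is small.

The set of points whose $\Psi'$-iterates remain in $\mathcal K$ has finite measure for the weight $1/\sigma$. The map $\Psi'$ sends it into itself and multiplies its measure by a factor greater than one, so it is null.

On $\{V\le w_1\}$, inequality (8) and $\|\nabla_pV\|^2\ge cV$ give $V\circ\Psi'\le\exp(-c\gamma)V$. The speeds are $O(\sqrt V)$, and $V$ changes by a bounded factor within a period. Hence $\mathcal Z_\lambda$ is stable and the positions converge exponentially. ■

## VII. CONCLUSION

On strongly connected sensing graphs, rigidity is exactly the condition for almost global stabilization by memoryless range-only feedback. Periodic dithers let the agents reproduce a centralized target system without exchanging messages, and the same construction enforces hard constraints. These are existence results. We give no useful bound on the number of pulses or the convergence time, and we claim no robustness to measurement noise. Efficient designs, and the general problem for time-invariant laws with relative positions, are not settled here.

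## APPENDIX: AUXILIARY LEMMAS

### A. Proof of Lemma 1

Let $\mathcal A$ be the algebra of polynomial functions of $\lambda$, the differences $p_k-p_l$, and the orthogonal matrices $R_2,\dots,R_N$. Let $\mathfrak X$ be the $\mathcal A$-module spanned by the fields $\partial_{ka}$. It contains every field allowed in the lemma. Let $\mathfrak g\subset\mathfrak X$ be the real Lie algebra generated by (4).

Fix an arc $(i,j)$, write $e=e_{ij}$, and define the vector space
$$\mathfrak h=\{Z\in\mathfrak X:\ e^nZ\in\mathfrak g\text{ for all sufficiently large }n\}.$$
Note that $Z\in\mathfrak h$ if and only if $eZ\in\mathfrak h$. It suffices to prove $\mathfrak h=\mathfrak X$, since we can then choose one even exponent for all arcs and sum.

We use three identities. The first is familiar from the theory of Lie algebras of vector fields [24]. For functions $f,g,\xi$,

$$[\xi fX,gX]-[fX,\xi gX]=-2X(\xi)fg\,X. \tag{13}$$

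For the second, let $X,Z$ be fields, let $S=[Z,X]$, and set $T(f,g)=[[Z,fX],gX]$. Expanding gives
$$T(f,g)=\big(Z(f)X(g)-gX(Z(f))\big)X+fS(g)X-gX(f)S+fg[S,X].$$
The last three terms cancel in the following second difference, and the first gives

$$\begin{aligned}&T(\xi\zeta f,g)-T(\xi f,\zeta g)-T(\zeta f,\xi g)+T(f,\xi\zeta g)\\&\qquad=-2\big(Z(\xi)X(\zeta)+Z(\zeta)X(\xi)\big)fg\,X.\end{aligned} \tag{14}$$

Third, for any arc $(k,l)$ and any axis field $\partial$ of agent $k$ or $l$, we have $\partial^2e_{kl}=1$. Consequently,

$$\partial^3(e_{kl}^2)=6\,\partial e_{kl},\qquad\partial^4(e_{kl}^2)=6,\qquad\operatorname{ad}_{\partial_{l1}}^4(e_{kl}^2\partial_{kb})=6\,\partial_{kb}. \tag{15}$$

**Step 1) An algebra of coefficients.** Fix $a$, and let $X=\partial_{ia}$ and $v=X(e)$, so that $X(v)=1$. We have $X\in\mathfrak h$. Apply (13) with $\xi=e$, $f=e^nv^s$, and $g=e^{n'}$, for large $n,n'$. Induction on $s$ gives $v^sX\in\mathfrak h$ for all $s\ge0$.

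Define
$$\mathcal B=\{h\in\mathcal A:\ v^shX\in\mathfrak h\text{ for all }s\ge0\}.$$
This space contains $1$ and $v$, and $eh\in\mathcal B$ if and only if $h\in\mathcal B$. For $h,h'\in\mathcal B$, apply (13) with $\xi=v$, $f=e^nv^sh$, and $g=e^{n'}h'$. This gives $hh'\in\mathcal B$, so $\mathcal B$ is an algebra.

**Step 2) Invariance under differentiation.** Let $Z\in\mathfrak g$ and $\xi,\zeta\in\mathcal B$. With $f=e^nv^s$ and $g=e^{n'}$, every term on the left of (14) lies in $\mathfrak g$ for large $n,n'$. Therefore
$$Z(\xi)X(\zeta)+Z(\zeta)X(\xi)\in\mathcal B.$$
Taking $\xi=\zeta=v$ gives $Z(v)\in\mathcal B$. Taking $Z=e^2X$ and $\zeta=v$ gives $X(\xi)\in\mathcal B$. Taking $\zeta=v$ with general $Z$ now gives $Z(\xi)\in\mathcal B$.

The fields that map $\mathcal B$ into itself form a Lie algebra, which thus contains $\mathfrak g$. It contains every $\partial_{ib}$, because $e^2\partial_{ib}\in\mathfrak g$ and factors of $e$ can be cancelled. By the last identity in (15), membership passes from the axis fields of $l$ to those of $k$ whenever $(k,l)\in\mathcal E$. By strong connectivity, every $\partial_{kb}$ preserves $\mathcal B$.

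**Step 3) All coefficients occur.** Call agent $k$ *reached* if $\partial_{kb}h=1$ for some $b$ and some $h\in\mathcal B$. Agent $i$ is reached, with $h=v$.

Suppose that $k$ is reached and $(k,l)\in\mathcal E$. Applying the fields (4) to $h$ shows that $e_{kl}^2$ and $\lambda_{kl}e_{kl}^2$ lie in $\mathcal B$. By Step 2 and (15), so do $\lambda_{kl}$ and all first and second axis derivatives of $e_{kl}$. Up to sign, these include the entries of $R_k^\top(p_k-p_l)$ and $R_k^\top R_l$. They also include $\partial_{l1}e_{kl}$, so $l$ is reached.

Hence every agent is reached. Multiplying the matrices $R_k^\top R_l$ along paths and using $R_1=I$, we find that $\mathcal B$ contains the entries of every $R_k$. It then contains the components of every $p_k-p_l$, so $\mathcal B=\mathcal A$.

**Step 4) All directions occur.** Let $\mathfrak m=\{Z\in\mathfrak X:\mathcal AZ\subset\mathfrak h\}$. This is an $\mathcal A$-module, $eZ\in\mathfrak m$ implies $Z\in\mathfrak m$, and every $\partial_{ia}$ lies in $\mathfrak m$ by Step 3.

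For $S\in\mathfrak g$, $Z\in\mathfrak m$, and $f\in\mathcal A$,
$$e^nf[S,Z]=[S,e^nfZ]-e^nS(f)Z-ne^{n-1}fS(e)Z\in\mathfrak g$$
for large $n$. Thus $[\mathfrak g,\mathfrak m]\subset\mathfrak m$. If $S,Z\in\mathfrak m$, choose $n$ with $e^nS\in\mathfrak g$. Then
$$e^n[S,Z]=[e^nS,Z]+Z(e^n)S\in\mathfrak m,$$
so $[\mathfrak m,\mathfrak m]\subset\mathfrak m$. The last identity in (15) and strong connectivity now put every $\partial_{kb}$ in $\mathfrak m$. Therefore $\mathfrak h=\mathfrak X$. ■

### B. Proof of Lemma 2

Write $F=\sum_{k=1}^MP_k(X_1,\dots,X_n)$, with $P_k$ homogeneous of degree $k$. Put $\tau=\varepsilon^{1/M}\le1$ and fix an integer $\nu\ge\max\{2M,K\}$. The elements $\sum_k\tau^{M-k}P_k$ form a bounded set in the free nilpotent Lie algebra of step $\nu$. By (F1),

$$\exp(t_1\xi_{j_1})\cdots\exp(t_L\xi_{j_L})=\exp\Big(\sum_k\tau^{M-k}P_k(\xi)\Big) \tag{16}$$

modulo words of length greater than $\nu$, with fixed indices and $|t_l|\le C$. In slot $l$, use the field $X_{j_l}$ and a pulse of fixed shape with integral $\tau t_l$. The inputs are $O(\tau)$, and
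$$\Psi=\varphi^{X_{j_L}}_{\tau t_L}\circ\cdots\circ\varphi^{X_{j_1}}_{\tau t_1}.$$

Fix a point $p^0$ and let $\eta_0=\eta(p^0)$. If $\eta_0=0$, both maps in (5) fix $p^0$ and have derivative $I$ there. Otherwise use coordinates $p=p^0+\eta_0z$, in which $X_j$ becomes $\eta_0\tilde X_j$, with
$$\tilde X_j(z)=\eta_0^{-2}X_j(p^0+\eta_0z).$$
By admissibility, $\tilde X_j$ and each of its derivatives are bounded on the unit ball, uniformly in $p^0$.

For small $s$, compare the composition of the flows of $\tilde X_{j_l}$ for times $st_l$ with the time-one flow of $\sum_ks^k\tau^{M-k}P_k(\tilde X)$. Both maps are smooth in $(s,z)$, with uniformly bounded derivatives of each order for $\|z\|\le1/2$. Their Taylor series in $s$ are obtained by substituting $\xi_j=s\tilde X_j$ into the two sides of (16) and applying the result to the coordinate functions. These series agree through degree $\nu$, so the maps and their first $z$-derivatives differ by $O(s^{\nu+1})$.

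At $s=\tau\eta_0$, the two maps are $\Psi$ and $\varphi_\varepsilon^F$ in the coordinates $z$. Returning to $p$ bounds the left-hand side of (5) at $p^0$ by $C(\tau\eta_0)^{\nu+1}\le C\varepsilon^2\eta_0^K$. ■
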